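# Dynamic Optimality for Plane Networks and the Flip Diameter of Convex Subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flip sequences of rectangulations encode executions of binary search trees. We prove the analogue of the dynamic optimality conjecture for a larger class of structures: plane graphs of maximum degree three with the keys in order on the outer face. A deterministic online algorithm, charged for both searching and restructuring, is within a constant factor of every offline algorithm in this class, and hence of every offline binary search tree. We also show that the flip diameter of the convex subdivisions of $n$ points can be $\Omega(n\log n)$, which is tight.

## 1 Introduction

Local changes in planar structures are a common theme of floorplanning and of self-adjusting data structures. Ackerman et al. [1] proved that the flip graph $G(P)$ of the rectangulations of an $n$-element point set $P$ has diameter between $\Omega(n)$ and $O(n\log n)$. They asked how the diameter depends on $P$, and whether their $O(n\log n)$ bound for convex subdivisions is tight.

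Kozma and Saranurak [12] showed what lies behind the first question. List the points of $P$ from bottom to top, and let $X_P$ be the sequence of the ranks of their $x$-coordinates. Let $\mathrm{BST}(X)$ be the minimum cost of serving a search sequence $X$ with an offline binary search tree. Then the diameter of $G(P)$ is $\Omega(\mathrm{BST}(X_P))$. For a slightly more liberal flip, the distance between the vertical and the horizontal rectangulation is $\Theta(\mathrm{BST}(X_P))$.

Finding a short flip sequence for a given instance thus leads to the *dynamic optimality* problem of Sleator and Tarjan [16]: is there an online tree of cost $O(n+\mathrm{BST}(X))$? We solve this problem when the search structure is planar but may contain cycles.

**Definition 1 (Network).** Let $D$ be a disk with *terminals* $0,1,\dots,n$ in this order on its boundary, where $n\ge2$. A *network* is a connected plane multigraph in $D$ that meets the boundary exactly in the terminals. The terminals have degree 1. All other nodes, called *inner* nodes, have degree at most 3.

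**Definition 2 (Serving a request).** A *request* is a pair of distinct terminals. To serve it, choose a connected subgraph $U$ of inner nodes that contains the neighbors of both terminals. Then redraw the network inside a thin regular neighborhood of $U$, in any way that yields a network. The *cost* is the number of nodes of $U$ plus the number of nodes in the neighborhood afterwards.

The total cost of an execution is the number of nodes in its initial network plus the costs of all requests. Let $\mathrm{OPT}(X)$ be the minimum total cost for a request sequence $X$.

A search for key $x$ is the request $\{0,x\}$. If the networks must be trees, Definition 2 is the leaf-oriented form of the usual search tree model [6], in which a subtree containing the root and the key is rearranged at a cost proportional to its size. As in that model, the computation that selects a move is not charged.

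### Results

We give a deterministic online algorithm of total cost $O(\mathrm{OPT}(X))$ for every sequence $X$ (Section 2). It cuts the network along a shortest path and connects the two sides to a new hub. The analysis rests on a new lower bound for the offline cost (Section 3).

On search sequences the algorithm has cost $O(n+\mathrm{BST}(X))$. The same bound follows for the number of additions and subtractions needed to maintain prefix sums online (Section 4). Our networks do contain cycles, so the conjecture for trees remains open.

Finally, we answer the second question of [1]. The convex subdivisions of the bit-reversal point set have flip diameter $\Theta(n\log n)$ (Section 5).

### Related work

The best published competitive ratio for online trees is $O(\log\log n)$, first attained by Tango trees [7]. Lewenstein [14] recently proved this ratio for Greedy, improving on Guo et al. [9]. Chmel et al. [5] proved $O(\log\log n\,(\log\log\log n)^2)$ for splay trees. Neither of Wilber's two lower bounds [18] is tight [4, 13].

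Constant ratios are known within restricted classes of balanced structures [3, 11], and for the search cost alone when restructuring is free [2]. We know of no earlier constant ratio in a model that charges for restructuring and contains all binary search trees. Requests between arbitrary pairs of nodes were studied for tree networks by Schmid et al. [15].

Several of our tools come from earlier work. Sleator, Tarjan, and Thurston [17] viewed flips as tetrahedra, and our folding maps are modeled on their normalization of a triangulation along a diagonal. Joining a path to a hub resembles both Greedy [6] and the coning-off construction for hyperbolic spaces [8]. Lemma 4 is a parity argument in the manner of Sperner's lemma. The ring trees of Section 2 and their amortized analysis adapt the circular level-linked trees of Hoffmann et al. [10].

## 2 An Online Algorithm for Plane Networks

In this section we describe the algorithm and reduce the following theorem to a bound on path lengths.

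**Theorem 1.** *There is a deterministic online algorithm that serves every request sequence $X$ at total cost $O(\mathrm{OPT}(X))$. Its networks have $O(n)$ nodes, and each move can be computed in $O(n)$ time.*

The algorithm maintains a *skeleton* $G$, a connected plane multigraph in $D$ with no bound on the degrees. Terminal $i$ is attached by a *pendant edge* to a vertex $v_i$ of $G$, called an *anchor*. The anchors are distinct, and indices are taken modulo $n+1$. Two invariants hold:

- The face between terminals $i$ and $i+1$ is bounded by an arc of $\partial D$, two pendant edges, and an edge $v_iv_{i+1}$.
- Only consecutive anchors are adjacent.

Initially $G$ is the *wheel*, which consists of the cycle $v_0\dots v_n$ and a hub adjacent to all anchors. After a cyclic relabeling, we may assume that the current request is $\{0,x\}$.

> $\texttt{Unzip}(G,0,x)$.
>
> 1. Find a shortest path $\Pi$ from $v_0$ to $v_x$. With the two pendant edges, it divides $D$ into a *left* part, bounded by the arc through $0,1,\dots,x$, and a *right* part.
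> 2. Cut $G$ open along $\Pi$. Every vertex and edge of $\Pi$ gets a left and a right copy, and every other edge stays on its own side. The pendant edge of $0$ goes to the left copy of $v_0$, and that of $x$ to the right copy of $v_x$. A copy that receives a pendant edge becomes the anchor.
> 3. Place a new vertex $\rho$ in the slit, and join it to both copies of every vertex of $\Pi$.
> 4. Add edges $v_{x-1}v_x$ and $v_nv_0$ in the corresponding boundary faces.
> 5. If $G$ has more than $4(n+1)$ edges, replace it by the wheel.

Steps 2 and 3 affect only two boundary faces, and Step 4 repairs them, so both invariants are preserved. Let $k_t\ge1$ be the number of edges of $\Pi$ for the $t$th request. Steps 2–4 add $3k_t+4$ edges, and $G$ always has size $O(n)$.

**Lemma 1.** *The skeletons can be represented online by networks with $O(n)$ nodes, so that the requests are served at total cost $O(n+\sum_t k_t)$. After each request, the redrawn part is connected.*

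*Proof.* A *ring tree* consists of nonempty cyclically ordered levels $L_0,\dots,L_h$. The nodes of $L_0$ are the leaves, and $L_h$ consists of the root. Every node other than the root has a parent on the next level. The children of a node are consecutive, and these blocks appear in the same cyclic order as their parents. We draw the levels as concentric cycles, with $L_0$ outermost, and add the parent edges.

A ring tree is *balanced* if every non-leaf has between 2 and 6 children. For every $d\ge 2$ there is a balanced ring tree with $d$ leaves and fewer than $2d$ nodes.

Replace each vertex of $G$ by a balanced ring tree with one leaf for each incident edge, pendant edges included. Trees of non-anchors may also have unused leaves. All degrees are now at most 9. Expanding each node into a short path reduces the degrees to 3 and changes costs by a constant factor, so we ignore this last step.

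*Cutting a ring tree.* Suppose that $\Pi$, extended by its pendant edges, enters a tree at leaf $e$ and exits at leaf $e'$. Let $a$ and $b$ be the numbers of leaves strictly between them on the two sides. Let $J$ be the first level on which their ancestors coincide or are neighbors. If $J\geq1$, then on level $J-1$ there is another node on each side, with at least $2^{J-1}$ leaves below it. Hence
$$J\le 1+\log_2(\min(a,b)+2).\tag{1}$$

Route the path from $e$ up to level $J$, across, and down to $e'$. Cut the network along the whole resulting path.

On either side, each level below $J$ is now a path that ends at copies of the two ancestors. Close these paths into cycles by nested edges in the slit. One side retains the cycle on level $J$ and all higher levels. The other side has either one node on level $J$, which becomes its root, or two nodes, which we close into a cycle under a new root.

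We obtain two ring trees with $a+2$ and $b+2$ leaves. Their closing edges on level 0 face the middle of the slit. Insert a leaf into each of these edges, and join all these leaves to a new balanced ring tree for $\rho$. By the first invariant, each edge of Step 4 can be drawn along a path of constant length next to the slit, using two new leaves.

So far we have changed $O(J+1)$ nodes and edges per vertex of $\Pi$, and the redrawn part is connected.

*Rebalancing.* Apply the following rules to non-leaves as long as possible.

- A node with at least 7 children passes three children at one end of its block to a new sibling. If the node is the root, first create a new root above it.
- A node with at most one child that is not alone on its level is merged into a neighbor on that level, and its parent edge is deleted.
- A root with one child is deleted.

When no rule applies, all trees are balanced. Give a non-leaf with $c$ children the potential $\max(6-2c,\,0,\,c-4)$. The three rules change the total potential by at most $-3+2$, $-4+1+2$, and $-4$, respectively. So the number of applications is bounded by a constant times the number of earlier changes plus the initial potential.

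Each application touches $O(1)$ further nodes next to those already touched. It splits a node, contracts an edge, adds edges along short paths, or deletes an edge that lies on a cycle of touched nodes. (In the second rule we touch both parents. Any nodes between them are childless, and so are already touched.) Therefore the touched old nodes induce a connected subgraph, the new drawing lies in a thin neighborhood of it, and the redrawn part stays connected.

*Total cost.* Consider a phase between two resets to the wheel, and let $s$ be the sum of its values $k_t$. Let $\Lambda$ be the sum, over all ring trees, of the binary logarithm of the number of leaves. A cut increases $\Lambda$ by
$$\log_2\frac{(a+2)(b+2)}{a+b+2}\ \ge\ \log_2(\min(a,b)+2)-1,$$
and nothing decreases it. Also, $\Lambda$ is at most the total number of leaves, which is $O(n+s)$. By (1), the phase costs $O(n+s)$.

A reset touches the whole network and costs $O(n)$. It occurs only when $s=\Omega(n)$. Summing over the phases completes the proof. $\square$

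*Proof of Theorem 1.* We have $\mathrm{OPT}(X)\ge n$, and Theorem 2 below gives $\sum_tk_t=O(\mathrm{OPT}(X))$. The cost bound follows from Lemma 1. Each move requires one breadth-first search and $O(n)$ local changes. $\square$

## 3 A Lower Bound on the Offline Cost

We show that the paths found by $\texttt{Unzip}$ bound the cost of every execution from below.

**Theorem 2.** *For every request sequence $X$, we have $\sum_tk_t=O(\mathrm{OPT}(X))$.*

Fix an offline execution. We fill the space between its network and our skeleton with tetrahedra, introducing $O(1)$ of them per unit of offline cost. A long path $\Pi$ forces many tetrahedra to shrink, and each tetrahedron and its descendants can shrink only a bounded number of times.

All chains have coefficients modulo 2. *Pairs*, *triangles*, and *tetrahedra* are sets of two, three, and four vertices, and $\partial$ is the usual boundary operator. A map on vertices acts on chains and commutes with $\partial$; a simplex whose image has a repeated vertex is *degenerate* and counts as zero. For a vertex $u$, the cone $u*A$ adds $u$ to every simplex of $A$, with the same convention. For a chain $A$ of triangles,
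$$A=\partial(u*A)+u*\partial A.\tag{2}$$

Let $N$ be the current offline network. It has $n+1$ distinct boundary faces in $D$. We identify the one between terminals $i$ and $i+1$ with the anchor $v_i$. Let $R(N)$ be the sum, over the nodes of degree 3, of the triangle formed by the three faces around the node. Let $C=\sum_i\{v_i,v_{i+1}\}$.

**Lemma 2.** *We have $\partial R(N)=C$. If a request of cost $q$ transforms $N$ into $N'$, there is a map $\varphi$ from the faces of $N$ to those of $N'$, fixing the boundary faces, such that $R(N')+\varphi R(N)$ has at most $q$ triangles and zero boundary.*

*Proof.* Assign to every edge the pair of faces on its two sides. At an inner node, the pairs of the incident edges sum to the boundary of the node's triangle, or to zero if the degree is less than 3. In the sum over all inner nodes only the edges at the terminals survive, and they give $C$.

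The part of a face of $N$ outside the redrawn neighborhood is connected, so it lies in a single face of $N'$. This defines $\varphi$. The triangles of the nodes outside the neighborhood cancel in $R(N')+\varphi R(N)$, and the boundary is $C+C=0$. $\square$

Let $W$ consist of the vertices of $G$ and the inner faces of $N$. Let $d$ be the graph distance in $G$, where an inner face is at infinite distance from every other element of $W$. A simplex is *small* if its vertices are at pairwise distance at most 3. We maintain a list $Z$ of tetrahedra on $W$, also read as a chain, such that
$$R(N)+\partial Z=S,\qquad\text{where $S$ is a sum of small triangles.}\tag{3}$$
The *weight* of a tetrahedron $\sigma$ is $3^{\Psi(\sigma)}$, where
$$\Psi(\sigma)=\sum_{\{u,w\}\subset\sigma}\min(d(u,w),5)\le30 .$$

Consider a request $\{0,x\}$ of offline cost $q$, for which $\Pi$ has $k$ edges. The network $N$ contains a path between the two terminals with at most $q$ inner nodes. This path divides the faces of $N$ into left and right faces, with $v_0,\dots,v_{x-1}$ on the left and $v_x,\dots,v_n$ on the right. At most $q$ triangles of $R(N)$ are *mixed*, that is, have faces on both sides.

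Every vertex of $G$ off $\Pi$ also lies to the left or right of $\Pi$, and for anchors the two notions agree. We assign the non-anchors on $\Pi$ to the left. Now every element of $W$ has a side.

An element is *near* if its distance from $\Pi$ is at most 1, and *far* otherwise. If $u$ and $w$ are on opposite sides, every path between them meets $\Pi$, so
$$d(u,w)\ge d(u,\Pi)+d(w,\Pi).\tag{4}$$

Define two *folding maps* into the vertex set obtained after Step 4. The map $\lambda$ sends the vertices of $\Pi$ to their left copies, fixes all other left elements, and sends all other right elements to $\rho$. The map $\mu$ is defined in the same way with the sides exchanged. Let $K$ consist of $\rho$ and all copies of the vertices of $\Pi$.

Neither map increases distances. By symmetry, it suffices to check that $\lambda$ sends every edge of $G$ to an edge or a vertex:

- An edge with an end to the left of $\Pi$ survives.
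- An edge with an end to the right of $\Pi$ is sent to $\rho$ or to an edge at $\rho$.
- An edge with both ends on $\Pi$ joins consecutive vertices, because $\Pi$ is a shortest path. It is sent to an edge of the left copy.

We call a tetrahedron *critical* if it contains

**(a)** two near vertices at distance at least 5, or

**(b)** a near vertex, a far left vertex, and a far right vertex.

**Lemma 3.** *If $\sigma$ is critical, each of $\lambda\sigma$ and $\mu\sigma$ is degenerate or has a smaller value of $\Psi$ than $\sigma$. If $\sigma$ is not critical, at least one of them is degenerate or small.*

*Proof.* The image of a near vertex is within distance 2 of $\rho$. In case (a), a distance of at least 5 therefore drops to at most 4 in both images.

In case (b), by symmetry we consider only $\lambda$. Let $w$ be the near vertex and $u$ the far right vertex, so that $\lambda u=\rho$. If $w$ is off $\Pi$ and on the right, then $\lambda\sigma$ is degenerate. Otherwise $d(u,w)\ge2+d(w,\Pi)$, whereas $d(\rho,\lambda w)\le1+d(w,\Pi)\le2$. So $\Psi$ decreases.

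Now suppose that $\sigma$ is not critical and neither image is degenerate. Then $\sigma$ has at most one vertex off $\Pi$ on each side, and hence it has a vertex on $\Pi$. Since (b) fails, one side, say the left, has no far vertex of $\sigma$. So $\lambda\sigma$ has at most one vertex outside $K$, and that vertex is adjacent to $K$. As $K$ has diameter at most 2, the tetrahedron $\lambda\sigma$ is small. $\square$

**Lemma 4.** *If (3) holds, then $Z$ contains at least $(k-5-12q)/16$ critical tetrahedra.*

*Proof.* Fix an integer $j$ with $2\le j\le k-4$. Give a near vertex $w$ color 1 if $j\le d(v_0,w)\le j+3$, and color 2 if $d(v_0,w)\ge j+4$. All other elements of $W$ get color 0. A near vertex of color 0 and a vertex of color 2 are then at distance at least 5.

A pair is *cut* if its elements are on opposite sides, and its color is the larger of their colors. Every triangle contains zero or two cut pairs. Define two functions, extended linearly to chains:

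- $\eta$ is 1 on the cut pairs of color 2, and 0 on all other pairs.
- $\omega$ is 1 on the triangles whose cut pairs have colors 1 and 2, and 0 on all other triangles.

For a triangle $\tau$ we have $\omega(\tau)=\eta(\partial\tau)$, unless its cut pairs have colors 0 and 2.

This exception does not occur for small triangles. Indeed, by (4) a cut pair at distance at most 3 contains a near vertex, and if the pair has color 0, that vertex is too far from every vertex of color 2. Hence
$$\omega(S)=\eta(\partial S)=\eta(C).$$
The cut pairs of $C$ are $\{v_n,v_0\}$, of color 0, and $\{v_{x-1},v_x\}$, of color 2. Thus $\omega(S)=1$.

A vertex has color 1 for at most four values of $j$. A triangle of $R(N)$ with $\omega=1$ is mixed and has a vertex of color 1. So $\omega(R(N))=0$ for all but at most $12q$ values of $j$. For each remaining value, (3) yields a tetrahedron $\sigma$ in $Z$ with $\omega(\partial\sigma)=1$.

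This tetrahedron has vertices of colors 1 and 2. It also has a cut pair of color 0, since otherwise $\omega(\partial\sigma)=\eta(\partial\partial\sigma)=0$. If that pair contains a near vertex, then (a) holds. If not, then (b) holds. So $\sigma$ is critical.

There are at least $k-5-12q$ remaining values of $j$. A tetrahedron has a vertex of color 1 for at most 16 of them. $\square$

*Proof of Theorem 2.* Let $N_0$ be the initial offline network, with $|N_0|$ nodes, and let $u$ be the hub of the wheel. By (2), the list $Z=u*R(N_0)$ satisfies (3) with $S=u*C$. It has at most $|N_0|$ tetrahedra. We restore (3) after each request in three steps. Write $R=R(N)$.

*Step 1: Folding.* Put $f=\lambda+\mu$. By (3),
$$fR+\partial fZ=fS,$$
and $fS$ is a sum of small triangles. Replace each tetrahedron of $Z$ by its two images. Discard the degenerate images. Discard the small images too, moving their boundaries to the right-hand side.

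By Lemma 3, a noncritical tetrahedron leaves at most one image, of no larger weight. A critical one leaves at most two, each of at most one third of its weight. So the total weight drops by at least the number of critical tetrahedra.

*Step 2: Recovering $R$.* We now read $R$ and $C$ with the new anchors. A triangle of $R$ that is not mixed is fixed by one folding map and sent into $K$ by the other. Hence
$$R+fR=B+E,$$
where the triangles of $B$ lie in $K$, and $E$ has at most $3q$ triangles. Taking boundaries gives $\partial E=C+fC+\partial B$.

Similarly, every pair of $C$ other than $\{v_{x-1},v_x\}$ and $\{v_n,v_0\}$ is fixed by one map and sent into $K$ by the other. It follows that every pair in $\partial E$ has one element in $K$ and the other in $K\cup\{v_{x-1},v_n\}$. Both $v_{x-1}$ and $v_n$ are adjacent to $K$. Thus $B$ and $\rho*\partial E$ consist of small triangles.

By (2), appending the at most $3q$ tetrahedra of $\rho*E$ to the list restores (3) for the new skeleton and the old network $N$.

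*Step 3: The offline move and the reset.* Apply the map $\varphi$ of Lemma 2, extended by the identity on $G$. It increases no distance, since inner faces are infinitely far from everything else. Then append a cone over $R(N')+\varphi R(N)$. This adds at most $q$ tetrahedra and, by (2), gives (3) for $N'$.

If the skeleton is reset, map every non-anchor of $G$ to the hub of the wheel. Only consecutive anchors are adjacent, so this map increases no distance either. It fixes $R(N')$, and hence preserves (3). Under both maps we discard degenerate images, and no weight increases.

Let $q_t\ge1$ be the offline cost of the $t$th request. We have introduced at most $|N_0|+4\sum_tq_t$ tetrahedra, each of weight at most $3^{30}$. The total weight is never negative. By Step 1 and Lemma 4,
$$\sum_t\frac{k_t-5-12q_t}{16}\ \le\ 3^{30}\Big(|N_0|+4\sum_tq_t\Big).$$
Applying this to an optimal execution proves the theorem. $\square$

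## 4 Consequences for Search Trees and Rectangulations

In this section $X=(x_1,\dots,x_m)$ is a sequence of keys in $\{1,\dots,n\}$, and the requests are $\{0,x_t\}$.

**Corollary 1.** *The algorithm of Theorem 1 serves $X$ at cost $O(n+\mathrm{BST}(X))$.*

*Proof.* Represent each node of a search tree by two adjacent inner nodes. Together they carry, in order, the edges to the parent, the left child, the terminal of the key, and the right child. Attach the root to terminal 0. This is a network with $3n+1$ nodes. Rearranging a subtree of $s$ nodes that contains the root and $x_t$ is a move of cost $4s$. Hence $\mathrm{OPT}(X)=O(n+\mathrm{BST}(X))$. $\square$

The diameter of $G(P)$ is $\Omega(n+\mathrm{BST}(X_P))$ by [1, 12]. Running $\texttt{Unzip}$ on $X_P$ therefore gives a lower bound of $\Omega(\sum_tk_t)$ on the flip diameter of any given point set, in polynomial time.

The next consequence concerns the group model, in which only additions and subtractions of stored values are counted.

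**Corollary 2.** *Let $a_1,\dots,a_n$ be elements of an abelian group. Suppose that the $t$th operation either adds a given element to $a_{x_t}$ or asks for $a_1+\dots+a_{x_t}$. All operations can be performed online with $O(n+\mathrm{BST}(X))$ additions and subtractions.*

*Proof.* Maintain a group-valued flow on the network. It is conserved at the inner nodes, and $a_i$ enters at terminal $i$ for $1\le i\le n$.

For each operation, take a path from $0$ to $x_t$ through the touched subgraph. An update changes the flow along this path. A prefix sum equals $a_{x_t}$ plus the flow that enters the path from its left side.

The redrawn part is connected by Lemma 1, and the total flow into it is zero. So a valid flow inside it can be computed along a spanning tree. The number of group operations is proportional to the cost of the request. $\square$

**Remark.** The algorithm need not be told the rank of the requested key. The shortest paths from terminal 0 to the other terminals can be chosen to form a plane binary tree, whose leaves are $1,\dots,n$ in order. Descending this tree identifies the key with no more comparisons than the cost of the request.

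## 5 The Flip Diameter of Convex Subdivisions

In a *convex subdivision* of $P$, every point lies on its own segment, ray, or line. These do not cross, and all faces are convex. The two operations of [1] are as follows.

- A *flip* takes a segment on which no other segment ends, and redraws it through its point in an arbitrary direction.
- A *rotate* takes the T-junction nearest to one end of a segment. It extends the stem across the next face and deletes the end piece, which must contain no point of $P$.

**Theorem 3.** *For every $n$, there is a set of $n$ points whose convex subdivisions have flip diameter $\Omega(n\log n)$. If $n$ is a power of two, the bit-reversal set has this property.*

For a convex body $F$ whose axis-parallel bounding box has width $w$ and height $h$, let $\ell(F)=\ln(w/h)$. The following lemma shows that axis-parallel rectangles control this quantity, even for slanted faces.

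**Lemma 5.** *Let $F'\subseteq F$ be convex bodies, and suppose that every axis-parallel rectangle in $F$ has area at most $A$. Then $\mathrm{area}(F')\,|\ell(F')-\ell(F)|\le54A$.*

*Proof.* The claim is invariant under scaling the axes, so assume that the bounding box of $F$ is a unit square. Let the bounding box of $F'$ have width $w$ and height $h$. Let $\delta$ be the width of a narrowest strip containing $F$. By Blaschke's theorem [19], $F$ contains a disk of radius $\delta/3$, and so $A\ge2\delta^2/9$.

By symmetry, assume that the strip has unit normal $(\alpha,\beta)$ with $\alpha\ge\beta\ge0$. The leftmost and rightmost points of $F'$ give $\alpha w\le\delta+\beta h$. Its lowest and highest points give $\beta h\le\delta+\alpha w$. Thus $|\alpha w-\beta h|\le\delta$. The same argument for $F$ gives $\alpha-\beta\le\delta$. Since $h\le 1$ and $\alpha\ge1/\sqrt2$, we obtain $|w-h|\le2\delta/\alpha\le3\delta$.

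Every axis-parallel chord of $F$ has length at most $4\delta$. This is clear if $\delta\ge1/4$, and otherwise follows from $\alpha\ge\beta>1/4$. Consequently,
$$\mathrm{area}(F')\,\Big|\ln\frac wh\Big|\le4\delta\min(w,h)\cdot\frac{|w-h|}{\min(w,h)}\le12\delta^2\le54A.\qquad\square$$

*Proof of Theorem 3.* First let $n=2^k$ and $Q=[0,n]^2$. Let $P$ consist of the points $(i,\bar\imath)$ for $0\le i<n$, where $\bar\imath$ is obtained by reversing the $k$ bits of $i$.

Every half-open dyadic box in $Q$ with integer sides and area $n$ contains a point of $P$, since its two sides prescribe complementary sets of bits of $i$. An open rectangle in $Q$ of area greater than $16n$ contains such a box, since each of its sides contains a dyadic interval of at least a quarter of its length. Hence an axis-parallel rectangle in $Q$ with at most one point of $P$ in its interior has area at most $32n$.

For a partition of the plane into convex faces, let
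$$\Phi=\sum_F\mathrm{area}(F\cap Q)\,\ell(F\cap Q),$$
where faces that meet $Q$ in zero area are omitted. Suppose a face with at most one point of $P$ in its interior is split into two convex faces. By Lemma 5, this changes $\Phi$ by at most $2\cdot54\cdot32n$.

A flip merges two faces into one such face and splits it again. A rotate splits a face and then merges two faces into a face of the new subdivision. So each operation changes $\Phi$ by $O(n)$.

We have $\Phi=n^2\ln n$ when all lines are horizontal, and $\Phi=-n^2\ln n$ when all are vertical. These two subdivisions are therefore $\Omega(n\log n)$ operations apart.

For general $n$, let $k=\lfloor\log_2n\rfloor$. Take the bit-reversal set of size $2^k$ with its square $Q$, and add the points $(i,i)$ for $2^k<i\le n$. Their axis-parallel lines miss $Q$, so the same argument applies. $\square$

## 6 Conclusions

Plane networks admit a constant-competitive online algorithm, and in particular their offline optimum can be approximated within a constant factor in polynomial time. We have made no attempt to optimize the constant, which is very large.

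The main open problem is to remove the cycles. Each of our networks contains a search tree, its shortest-path tree, in which the total search cost is $O(n+\mathrm{BST}(X))$. However, a small change in the network may change this tree by many rotations. An online simulation of $\texttt{Unzip}$ by rotations, at amortized cost $O(k_t)$ per request, would give a dynamically optimal binary search tree. We do not know whether such a simulation exists, or even whether $\mathrm{BST}(X)=O(\mathrm{OPT}(X))$.

Two further questions remain. Can a suitable path be found in amortized time $O(k_t)$ instead of $O(n)$? Is the flip diameter of the rectangulations of $P$ always within a constant factor of $\mathrm{OPT}(X_P)$?

## References

1. E. Ackerman, M. M. Allen, G. Barequet, M. Löffler, J. Mermelstein, D. L. Souvaine, and C. D. Tóth. The flip diameter of rectangulations and convex subdivisions. *Discrete Math. Theor. Comput. Sci.* 18(3), 2016.
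2. A. Blum, S. Chawla, and A. Kalai. Static optimality and dynamic search-optimality in lists and trees. *Algorithmica* 36, 2003.
3. P. Bose, K. Douïeb, and S. Langerman. Dynamic optimality for skip lists and B-trees. *SODA*, 2008.
4. Y. Cao, H. Qi, and H. Wang. Wilber's funnel bound is not tight. arXiv:2611.37855, 2026.
5. P. Chmel, B. Haeupler, R. Hladík, M. Koucký, A. Roeyskoe, V. Rozhoň, O. Sladký, and R. E. Tarjan. Splay trees are almost dynamically optimal. arXiv:2607.18498, 2026.
6. E. D. Demaine, D. Harmon, J. Iacono, D. Kane, and M. Pătraşcu. The geometry of binary search trees. *SODA*, 2009.
7. E. D. Demaine, D. Harmon, J. Iacono, and M. Pătraşcu. Dynamic optimality—almost. *SIAM J. Comput.* 37, 2007.
8. B. Farb. Relatively hyperbolic groups. *Geom. Funct. Anal.* 8, 1998.
9. Y. Guo, S. Pettie, D. Skora, and C. Wan. The Greedy binary search tree is non-trivially competitive. arXiv:2608.04410, 2026.
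10. K. Hoffmann, K. Mehlhorn, P. Rosenstiehl, and R. E. Tarjan. Sorting Jordan sequences in linear time using level-linked search trees. *Inform. Control* 68, 1986.
11. J. Iacono and A. Pareek. Dynamically optimal weight-balanced binary search trees. arXiv:2610.29574, 2026.
12. L. Kozma and T. Saranurak. Binary search trees and rectangulations. arXiv:1603.08151, 2016.
13. V. Lecomte and O. Weinstein. Settling the relationship between Wilber's bounds for dynamic optimality. *ESA*, 2020.
14. M. Lewenstein. Greedy BST is $O(\log\log n)$-competitive. arXiv:2611.35169, 2026.
15. S. Schmid, C. Avin, C. Scheideler, M. Borokhovich, B. Haeupler, and Z. Lotker. SplayNet: towards locally self-adjusting networks. *IEEE/ACM Trans. Netw.* 24, 2016.
16. D. D. Sleator and R. E. Tarjan. Self-adjusting binary search trees. *J. ACM* 32, 1985.
17. D. D. Sleator, R. E. Tarjan, and W. P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. *J. Amer. Math. Soc.* 1, 1988.
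18. R. Wilber. Lower bounds for accessing binary search trees with rotations. *SIAM J. Comput.* 18, 1989.
19. I. M. Yaglom and V. G. Boltyanskii. *Convex Figures*. Holt, Rinehart and Winston, 1961.
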